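\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\md}{\textup{-mod}}
\newcommand{\KL}{\textup{KL}}
\newcommand{\id}{\textup{id}}
\newcommand{\semiinf}{\mathfrak{C}^{\frac{\infty}{2}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Av}{Av}
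\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title[Semi-infinite cohomology and a Koszul complex]{Semi-infinite cohomology at positive level via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C.-C.~Liu's theorem that the Kazhdan--Lusztig functor at positive level turns semi-infinite cohomology into cohomology of the positive part of Lusztig's quantum group. For a dominant weight the comparison is a Casimir computation. A finite Koszul complex, formed with the Kazhdan--Lusztig tensor product, reduces every other weight to dominant ones. The proof does not use the small quantum group, the semi-infinite IC sheaf, geometric Satake, or the Arkhipov--Bezrukavnikov--Ginzburg equivalence.
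\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setup}
Fix a simple, simply connected complex group $G$ and a Borel subgroup $B=TN$, with Lie algebras $\g,\b,\t,\n$. We write $\Lambda\supset\Lambda^+$ for the weights and the dominant weights, and $\check\Lambda$ for the coweights. The Weyl group $W$ has longest element $w_0$ and dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$. Put $d=\dim G/B$. We identify $\t$ with $\t^*$ by the invariant form for which long roots have squared length $2$. Let $I\subset G[[t]]$ be the Iwahori subgroup and $I^0$ its pro-unipotent radical.

We fix a positive level $\kappa$, that is, $\kappa+h^\vee\notin\Q_{\le0}$, and put $\kappa'=-\kappa-2h^\vee$. Let $U_q(\g)$ be Lusztig's quantum group at the parameter $q$ which Kazhdan and Lusztig attach to $\kappa'$. The statement we prove presupposes their tensor equivalence $\KL_G$ at level $\kappa'$. We impose no other condition on the level.

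The DG category $U_q(\g)\md$ is the ind-completion of the bounded derived category of finite-dimensional modules. All our DG categories are compactly generated, and functors are extended from compact objects by continuity.

\subsection{The main result}
Let $\D$ be the duality between the levels $\kappa'$ and $\kappa$, and let $(-)^*$ be the duality of $U_q(\g)$-modules. The positive level functor of \cite{Liu} is defined on compact objects by
\[
\KL^\kappa_G(\D A)=\KL_G(A)^* .
\]
We prove the main theorem of that paper (Theorem \ref{main} below): for every $\mu\in\Lambda$ and every $M\in\hat\g_\kappa\md^{G[[t]]}$,
\begin{equation}\label{intro}
\semiinf(\n((t)),M)^\mu\cong \textup{C}^\bullet(U_q(\n),\KL^\kappa_G(M))^\mu .
\end{equation}

The formula for reductive groups follows. Such a group is the quotient of a product of a torus and simply connected simple groups by a finite central subgroup. Its categories are the direct summands on which that subgroup acts trivially, and both sides of \eqref{intro} respect external tensor products. For a torus, \eqref{intro} only says that Fock modules correspond to characters.

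\subsection{Earlier proofs}
Liu first modifies semi-infinite cohomology by the semi-infinite IC sheaf and matches the result with cohomology of the small quantum group. The formula \eqref{intro} is then obtained by taking invariants of the dual Borel subgroup, using the equivalence of \cite{ABG}. Gaitsgory \cite{Ga} proves an equivalent statement about derived Weyl modules, also by way of the small quantum group. Both arguments need $\KL_G$ to match convolution by Satake sheaves with tensoring by Frobenius twists. Chen and Fu \cite{CF} construct an Iwahori version of the equivalence by factorization methods, but leave its agreement with $\KL_G$ as an expectation.

We do not use the compatibility with Satake sheaves. In its place we use that the Kazhdan--Lusztig tensor product acts on the affine category $\mathcal O$ \cite{Fi,Ya}.

\subsection{Idea of the proof}
Suppose that $\kappa$ is rational. The left side of \eqref{intro} is represented by the $G[[t]]$-average of an object $\W_\mu$ of level $\kappa'$. The right side is represented by the derived induction of the character $\C_{-\mu}$ of the quantum Borel. For dominant $\mu$, the object $\W_\mu$ is a dual Verma module and both representing objects are the same dual Weyl module.

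For general $\mu$, take a Frobenius twist $A$ of large highest weight $\nu$. Exterior multiplication by its highest weight vector gives a finite exact complex
\[
0\to\C_{-\mu}\to A\otimes\C_{-\mu-\nu}\to\textstyle\bigwedge^2A\otimes\C_{-\mu-2\nu}\to\cdots .
\]
The weights $\mu+k\nu$ with $k\ge1$ are dominant, and the differentials are built from maps that are unique up to scalars. So the complex can be copied to the affine side, and it remains to see that the copy resolves $\W_\mu$. When $\mu$ is far inside the dominant chamber, this can be read off from the quantum side. A translation in the affine Weyl group moves any $\mu$ there.

The reformulation by representing objects is due to Gaitsgory \cite{Ga}. The $\W_\mu$ are Wakimoto modules, and their two properties in Proposition \ref{wak} are known \cite{FG,Ga,Liu}. We prove them directly, by the Casimir method of Kostant and Garland--Lepowsky. Koszul complexes of the above shape are classical, and appear together with Wakimoto sheaves in \cite{AB}. Lemma \ref{flags} follows the pattern of \cite[\S28]{KL}. Lemma \ref{twist} is an affine form of the commutation of twisting and translation functors \cite{AS}.

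\subsection{Structure}
Sections \ref{alg} and \ref{geo} state the results we quote and draw one consequence each. Section \ref{sec:wak} constructs $\W_\mu$. Section \ref{sec:main} proves the formula at rational level, and Section \ref{irr} proves it at irrational level. The level is rational except in Section \ref{irr} and where we say otherwise.

\section{Preparation: algebraic constructions}\label{alg}

\subsection{Affine Lie algebras}
We write $\M^\kappa_\lambda$ and $\V^\kappa_\lambda$ for the affine Verma and Weyl modules, and omit the superscript at level $\kappa'$. For $K=I$ or $G[[t]]$, and for any positive $\kappa$, the duality $\D$ is a contravariant equivalence between the compact objects of $\hat\g_{\kappa'}\md^K$ and those of $\hat\g_{\kappa}\md^K$. It commutes with the forgetful functor from $G[[t]]$ to $I$, and
\begin{equation}\label{dual}
\D\,\M_{-\lambda-2\rho}\cong\M^\kappa_{\lambda}[d],\qquad \D\,\V_{-w_0\lambda}\cong\V^\kappa_\lambda ;
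\end{equation}
see \cite{AG} and \cite[\S1]{Ga}.

Let $\sO$ be the abelian category of $I$-integrable modules of finite length at level $\kappa'$, and let $\sC\subset\sO$ consist of the $G[[t]]$-integrable ones. These are highest weight categories in which each weight has finitely many predecessors. Their standard objects are the Verma and the Weyl modules respectively. Their bounded derived categories are the compact objects of the two equivariant DG categories. In view of \eqref{dual} we label the Verma modules and their contragredient duals by
\[
\Delta_\lambda=\M_{-\lambda-2\rho},\qquad\nabla_\lambda=\M^\vee_{-\lambda-2\rho}.
\]
We record three standard facts.

\smallskip\noindent
(H1) The complex $\RHom(\Delta_\lambda,\nabla_\mu)$ is $\C$ for $\lambda=\mu$ and zero otherwise. Any $Y\in\hat\g_{\kappa'}\md^I$ with this property is isomorphic to $\nabla_\mu$. Indeed, the cone of $\Delta_\mu\to\nabla_\mu$ is built from the other $\Delta_\lambda$. So a nonzero map $\Delta_\mu\to Y$ extends to $\nabla_\mu\to Y$, and the extension is an isomorphism on each $\RHom(\Delta_\lambda,-)$. The same holds for Weyl and dual Weyl modules.

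\smallskip\noindent
(H2) Let $\sD_{<r}\subset D^b(\sO)$ be the thick subcategory generated by the $\nabla_\lambda$ with $|\lambda+\rho|<r$. At negative level, the eigenvalues of $L_0$ show that $|\lambda+\rho|$ does not increase on passing from a Verma module to a composition factor. Hence the corresponding $\Delta_\lambda$ also generate $\sD_{<r}$. Therefore $\RHom(-,\nabla_\mu)$ and $\RHom(\Delta_\mu,-)$ vanish on $\sD_{<r}$ when $|\mu+\rho|\ge r$.

\smallskip\noindent
(H3) Let $\Av_*$ be the right adjoint of $D^b(\sC)\to D^b(\sO)$, and put $\sZ=\Av_*[d]$. For $\lambda\in\Lambda^+$, the induced BGG resolution shows that $\RHom(\V_{-w_0\lambda},\sZ Y)$ has a finite filtration with graded pieces
\[
\RHom(\Delta_{w\cdot\lambda},Y)[\ell(w)],\qquad w\in W .
\]
By (H1), for dominant $\mu$ the object $\sZ\nabla_\mu$ is the dual Weyl module of highest weight $-w_0\mu$.

\subsection{Quantum groups}
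Let $\Rep(B_q)$ be the category of integrable weight modules over $U_q(\b)$, so that $\textup{C}^\bullet(U_q(\n),-)^\mu=\RHom_{B_q}(\C_\mu,-)$. Let $\RInd$ be the derived right adjoint of restriction from integrable $U_q(\g)$-modules to $\Rep(B_q)$. We quote two results.

\smallskip\noindent
(Q1) \emph{Kempf vanishing} \cite{APW,RH}. For dominant $\mu$, the complex $\RInd\C_{-\mu}$ is the dual of the quantum Weyl module of highest weight $\mu$, placed in degree zero.

\smallskip\noindent
(Q2) \emph{Quantum Frobenius} \cite[\S33.2, \S35.1]{Lu}, \cite{Ne}. There is an adjoint semisimple group $H$ whose weight lattice $\Lambda_H$ has finite index in $\Lambda$ and whose simple roots are positive multiples of those of $G$. There are exact monoidal functors $\Fr$ from $\Rep(H)$ to $U_q(\g)$-modules and from $\Rep(B_H)$ to $\Rep(B_q)$, where $B_H$ is the Borel subgroup. They preserve characters and commute with restriction. (The signs of the quasi-classical case are absorbed into the monoidal structure of $\Fr$.)

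\subsection{The Kazhdan--Lusztig tensor product}
We write $\otimes$ for the fusion product and quote the following.

\smallskip\noindent
(F1) The functor $\KL_G$ is a monoidal equivalence from $\sC$ to finite-dimensional $U_q(\g)$-modules, and it preserves Weyl modules \cite{KL,Lu2}.

We identify the two categories. The \emph{weights} of $A\in\sC$ will always be its weights as a $U_q(\g)$-module, and $\Pi(A)$ denotes their convex hull. In particular $\sC$ is rigid, and for dominant $\mu$ we have
\begin{equation}\label{dom}
\sZ\nabla_\mu\cong\V_\mu^*\cong\RInd\C_{-\mu}.
\end{equation}

\noindent
(F2) The fusion product extends to a functor $\sC\times\sO\to\sO$, right exact in each variable. With the associativity constraint of \cite[Part II]{KL}, it makes $\sO$ a module category over $\sC$. See \cite{Fi}, and \cite[Theorem 1.6]{Ya} with the discussion following it.

\smallskip\noindent
(F3) Fusion is defined by coinvariants on $\mathbb P^1$. When one factor is a Weyl module, the definition reads
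\[
\Hom(\V_\nu\otimes M,M')\cong\Hom_{\hat\g}(V_\nu(1)\otimes_\C M,\overline{M'}),
\]
naturally in $M,M'\in\sO$. Here $\hat\g=\g[t,t^{-1}]\oplus\C\mathbf 1$, and $V_\nu(1)$ is the irreducible $\g$-module of highest weight $\nu$ evaluated at $t=1$. The completion $\overline{M'}$ replaces each $\t$-weight space by the product of its generalized $L_0$-eigenspaces.

\smallskip
By rigidity, $\Hom(M',A\otimes M)\cong\Hom(A^*\otimes M',M)$. Hence $\otimes$ is exact in each variable, and $\sC$ acts on the DG category $D^b(\sO)$. We call a functor \emph{linear} if it is a functor of $\sC$-module categories. Since $\sC$ is rigid, an adjoint of a linear functor is linear, and so are the unit and counit \cite[Ch.~1, \S9.3]{GR}. In particular $\sZ$ and $\RInd$ are linear.

\begin{Lemma}\label{flags}
Let $A\in\sC$, $\nu\in\Lambda^+$ and $\eta\in\Lambda$.
\begin{enumerate}
\item Identify $K_0(\sO)$ with $\Z[\Lambda]$ by $[\M_\lambda]\mapsto e^\lambda$. Then $A\otimes-$ acts as multiplication by the character of $A$.
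\item The module $\V_\nu^*\otimes\nabla_\eta$ has a filtration with subquotients $\nabla_{\eta+\xi}$, where $\xi$ runs through the weights of $\V_\nu$ with multiplicity.
\item The module $A^*\otimes\nabla_\eta$ lies in the triangulated subcategory generated by the $\nabla_{\eta+\xi}$ with $\xi\in\Pi(A)\cap\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\hat\b=\b\oplus t\g[t]$ and $X=\V_\nu\otimes\M_\lambda$. By (F3) and the tensor identity,
\[
\Hom(X,M')\cong\Hom_{\hat\b}(V_\nu(1)\otimes\C_\lambda,\overline{M'}).
\]
Among $\t$-semisimple $\hat\b$-modules, $\overline{\M^\vee_{\lambda'}}$ is coinduced from the character $\lambda'$ of $\t$, and is therefore injective. So every short exact sequence in $\sO$ beginning with $\M^\vee_{\lambda'}$ stays exact under $\Hom(X,-)$, which gives $\Ext^1(X,\M^\vee_{\lambda'})=0$. Hence $X$ has a Verma filtration. The multiplicity of $\M_{\lambda'}$ is $\dim\Hom(X,\M^\vee_{\lambda'})$, which is the multiplicity of the weight $\lambda'-\lambda$ in $V_\nu$. This proves (1), because Weyl modules span $K_0(\sC)$.

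Part (2) follows from $\RHom(\Delta_\lambda,\V_\nu^*\otimes\nabla_\eta)\cong\RHom(\V_\nu\otimes\Delta_\lambda,\nabla_\eta)$. For (3), induction on highest weights builds $A$ by finitely many cones from Weyl modules whose weights lie in $\Pi(A)$. Now apply (2).
\end{proof}

\section{Preparation: geometric constructions}\label{geo}

\subsection{Convolution}
For $\chi\in\Lambda\otimes\Q$, let $\sO_\chi$ be the analogue of $\sO$ with $\t$-weights in $\chi+\Lambda$. The affine Weyl group $W^{\rm aff}=\check\Lambda\rtimes W$ acts on weights by the dot action at level $\kappa'$, and hence on classes of Verma modules. A real affine root is \emph{integral for $\chi$} if its coroot takes an integer value on $\chi$ at level $\kappa'$.

For $w\in W^{\rm aff}$, let $j_{w,!}$ and $j_{w,*}$ be the standard and costandard twisted D-modules on the affine flag variety. We use the following standard properties of convolution with them; see \cite{BB,AS,MS} for the first three, and \cite[\S22]{FG}, \cite[\S1]{Ga} for the affine setting and the fourth. Here $s$ is a simple reflection.

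\smallskip\noindent
(C1) The functor $j_{w,*}\star-\colon D^b(\sO_\chi)\to D^b(\sO_{w\cdot\chi})$ is an equivalence with inverse $j_{w^{-1},!}\star-$, and it acts on Grothendieck groups by $w$. It is the composite of the functors $j_{s,*}\star-$ along a reduced expression of $w$.

\smallskip\noindent
(C2) If the root of $s$ is not integral for $\chi$, then $j_{s,*}\star-$ is $t$-exact.

\smallskip\noindent
(C3) Suppose the root of $s$ is integral for $\chi$. Let $\sO^s_\chi$ be the Serre subcategory of modules integrable for the corresponding $\mathfrak{sl}_2$, and let $i^L$ be the left adjoint of $i\colon D^b(\sO^s_\chi)\to D^b(\sO_\chi)$. Then $j_{s,*}\star-$ is the fiber of the unit $\id\to i\,i^L$. It sends $M\in\sO_\chi^s$ to $M[1]$.

\smallskip\noindent
(C4) For compact $A$ we have $\D(j_{w,!}\star A)\cong j_{w,*}\star\D A$, naturally in $A$.

\smallskip
Properties (C2) and (C3) are statements about $\mathbb A^1\subset\mathbb P^1$: the extension is clean when the twisting is not integral, and otherwise $j_{s,*}$ is an extension of the delta module by the constant one.

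\subsection{Convolution and the tensor product}
Fix a positive integer $p$ with $p\kappa\in\Z$. We abbreviate $j_{t^\gamma,*}$ to $j_{\gamma,*}$.

\begin{Lemma}\label{twist}
Let $\gamma\in p\check\Lambda$. There is a linear autoequivalence $J_\gamma$ of $D^b(\sO)$ such that $J_\gamma Y\cong\nabla_\lambda$ whenever $j_{-\gamma,*}\star Y\cong\nabla_\lambda$.
\end{Lemma}

When $\kappa$ is an integer, only the second case of the proof occurs, and $J_\gamma$ is $j_{-\gamma,*}\star-$ itself.

\begin{proof}
In the situation of (C3), a module $M$ lies in $\sO^s_\chi$ if and only if $s[M]=-[M]$. One direction is the last assertion of (C3). Conversely, this equality gives $2[M]=[i\,i^LM]$, so all composition factors of $M$ lie in $\sO^s_\chi$.

Let $R_{\rm int}$ be the set of real roots integral for $0$, and let $W_{\rm int}$ be generated by their reflections. We show by induction on the length of $w\in W^{\rm aff}$ that
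\[
j_{w,*}\star-\;\cong\;E\circ J\quad\text{on } D^b(\sO).
\]
Here $J$ is a linear autoequivalence of $D^b(\sO)$, and $E$ is a $t$-exact equivalence onto $D^b(\sO_{x\cdot0})$ acting on Grothendieck groups by an element $x\in W^{\rm aff}$. We also require that $x^{-1}w\in W_{\rm int}$, and that $x$ send the positive roots in $R_{\rm int}$ to positive roots. We pass from $w$ to $sw>w$.

If the root of $s$ is not integral for $x\cdot0$, it does not lie in $x(R_{\rm int})$. By (C2) we may replace $E$ by $j_{s,*}\star E$ and $x$ by $sx$, and keep $J$.

If it is integral, put $y=x^{-1}sx\in W_{\rm int}$. Then $E$ identifies $\sO^s_{x\cdot0}$ with
\[
\sO'=\{M\in\sO:\ y[M]=-[M]\}.
\]
The action of $y$ on $\Lambda$ is affine with linear part in $W$, so it commutes with multiplication by $W$-invariant characters. By Lemma \ref{flags}(1), $\sO'$ is stable under $\sC$. Thus $D^b(\sO')\to D^b(\sO)$ is linear, and so are its left adjoint and the unit. By (C3), the fiber of that unit is $E^{-1}\circ(j_{s,*}\star-)\circ E$, which is therefore linear. We compose $J$ with it and keep $E$ and $x$. This completes the induction.

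Take $w=t^{-\gamma}$. It lies in $W_{\rm int}$, because $R_{\rm int}$ contains every real root $\alpha+m\delta$ with $p\mid m$. So $x$ lies in $W_{\rm int}$ and preserves its positive roots, which forces $x=1$. Then $E$ is an autoequivalence of $\sO$ that fixes every simple object up to isomorphism. It therefore fixes every costandard object, and we can take $J_\gamma=J$.
\end{proof}

\section{Wakimoto modules}\label{sec:wak}

\subsection{Semi-infinite cohomology of highest weight modules}
In this subsection $\kappa$ may be irrational until Lemma \ref{verma}. Write $H_\mu(M)=\semiinf(\n((t)),M)^\mu$. This is the multiplicity of the Fock module of weight $\mu$ in the standard complex
\begin{equation}\label{std}
M\otimes\textstyle\bigwedge\n[[t]]^*\otimes\bigwedge t^{-1}\n[t^{-1}].
\end{equation}
Multiplicities of Fock modules are computed by cohomology of $t\t[[t]]$. So, with $L_\beta=\Ad(t^{-\beta})\n[[t]]$ for a dominant coweight $\beta$,
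\begin{equation}\label{colim}
H_\mu(M)=\colim_\beta\ \textup{C}^\bullet\bigl(L_\beta\oplus t\t[[t]],\,M\otimes\det\nolimits_\beta\bigr)^\mu .
\end{equation}
Here $\det_\beta$ is the determinant line of $L_\beta/\n[[t]]$, placed in degree $-\langle2\rho,\beta\rangle$. Its weight is $\sum_{\alpha>0}\langle\alpha,\beta\rangle\alpha=h^\vee\beta$.

Suppose that $M$ is a highest weight module. We grade it by \emph{energy}: the generator has energy $0$, and $\g t^{-m}$ raises energy by $m$. The complexes \eqref{std} and \eqref{colim} are then graded by energies $n\ge0$.

\begin{Lemma}\label{casimir}
Let $M$ have highest weight $\lambda$. If $H_\mu(M)$ has nonzero cohomology in energy $n$, then
\[
|\mu+\rho|^2-|\lambda+\rho|^2=2n(\kappa+h^\vee).
\]
\end{Lemma}

\begin{proof}
Choose $\beta$ with $\langle\alpha,\beta\rangle>n$ for all positive roots $\alpha$. In energy $n$ the colimit \eqref{colim} has stabilized at $\beta$. Moreover, in this energy we may enlarge $L_\beta\oplus t\t[[t]]$ to $\mathfrak a=\Ad(w)\operatorname{Lie}(I^0)$, where $w=t^{-\beta}$. Indeed, the additional cochain generators have energy greater than $n$.

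The part of $H^\bullet(\mathfrak a,M)$ of affine weight $\hat\xi$ is an $\Ext$ group into $M$ from the Verma module of highest weight $\hat\xi$ for the $w$-conjugate Borel subalgebra. It vanishes unless the Casimir operator has the same eigenvalue on the two modules, that is, unless $|\hat\xi+w\hat\rho|^2=|\hat\lambda+\hat\rho|^2$. The affine weight of $\det_\beta$ is $w\hat\rho-\hat\rho$. So the affine weight $\hat\mu$, with finite part $\mu$ and energy $n$, satisfies $|\hat\mu+\hat\rho|^2=|\hat\lambda+\hat\rho|^2$. This is the stated equation.
\end{proof}

\begin{Lemma}\label{verma}
Let $\kappa$ be rational, $\mu\in\Lambda^+$ and $\lambda\in\Lambda$. Then $H_\mu(\M^\kappa_\lambda)$ is $\C$ for $\lambda=\mu$ and zero otherwise.
\end{Lemma}

\begin{proof}
Filter \eqref{std} by the exterior degree in $\n[[t]]^*$. The first page is the homology of $t^{-1}\n[t^{-1}]$ with coefficients in $\M^\kappa_\lambda\otimes\bigwedge\n[[t]]^*$. This module is free, since $\M^\kappa_\lambda$ is. So the first page has the graded character of
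\[
\C_\lambda\otimes\Sym\bigl(t^{-1}\t[t^{-1}]\oplus\n^-[t^{-1}]\bigr)\otimes\textstyle\bigwedge\n[[t]]^* .
\]
The spectral sequence converges because the part of a given weight and energy is finite-dimensional. All weights that occur are $\le\lambda$. The part of weight $\lambda$ lies in degree zero and has the character of one Fock module, so $H_\lambda(\M^\kappa_\lambda)=\C$. If $\mu<\lambda$ is dominant, then $|\mu+\rho|<|\lambda+\rho|$. Since $\kappa+h^\vee>0$, Lemma \ref{casimir} gives $H_\mu(\M^\kappa_\lambda)=0$.
\end{proof}

\subsection{The representing objects}
Define $\W_\mu\in\hat\g_{\kappa'}\md^I$ by
\begin{equation}\label{defW}
\RHom(A,\W_\mu[d])=H_\mu(\D A),\qquad A\in D^b(\sO).
\end{equation}
For $\gamma\in p\check\Lambda$ put $\phi(\gamma)=(\kappa+h^\vee)\gamma\in\Lambda$.

\begin{Proposition}\label{wak}
\textup{(1)} If $\mu$ is dominant, then $\W_\mu\cong\nabla_\mu$.

\textup{(2)} If $\gamma\in p\check\Lambda$ is dominant, then $j_{-\gamma,*}\star\W_\mu\cong\W_{\mu+\phi(\gamma)}$ for every $\mu$.
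\end{Proposition}

\begin{proof}
By \eqref{dual} we have $\RHom(\Delta_\lambda,\W_\mu)=H_\mu(\M^\kappa_\lambda)$. So (1) follows from Lemma \ref{verma} and (H1).

By (C1) and (C4), part (2) amounts to an isomorphism $H_\mu(j_{\gamma,*}\star M)\cong H_{\mu+\phi(\gamma)}(M)$, natural in $M\in\hat\g_\kappa\md^I$. The cell $It^\gamma I/I$ is an orbit of $N[[t]]$ of dimension $l=\langle2\rho,\gamma\rangle$. Thus $j_{\gamma,*}\star M$ is the $*$-average of $t^\gamma M$ over $N[[t]]$, shifted by $[l]$. Each term of \eqref{colim} is an $\RHom$ out of an $N[[t]]$-equivariant one-dimensional module. By adjunction, $*$-averaging does not change it. Hence $H_\mu(j_{\gamma,*}\star M)\cong H_\mu(t^\gamma M)[l]$.

Conjugation by $t^{-\gamma}$ carries the term $\beta$ of \eqref{colim} for $t^\gamma M$ to the term $\beta+\gamma$ for $M$, with two corrections. The weights of $M$ are lowered by $\kappa\gamma$, and the determinant line is multiplied by $\det_\gamma^{-1}$, which has weight $-h^\vee\gamma$ and degree $l$. Therefore $H_\mu(t^\gamma M)\cong H_{\mu+\phi(\gamma)}(M)[-l]$.
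\end{proof}

In particular every $\W_\mu$ lies in $D^b(\sO)$. With Lemma \ref{twist} we obtain, for dominant $\gamma\in p\check\Lambda$,
\begin{equation}\label{shift}
J_\gamma\W_\mu\cong\nabla_{\mu+\phi(\gamma)}\qquad\text{whenever $\mu+\phi(\gamma)$ is dominant.}
\end{equation}

\section{Semi-infinite cohomology vs quantum group cohomology}\label{sec:main}

\subsection{The formula}

\begin{Theorem}\label{main}
Let $\kappa$ be a positive level, rational or not, and let $\mu\in\Lambda$. There is an isomorphism
\[
\semiinf(\n((t)),M)^\mu\cong\textup{C}^\bullet(U_q(\n),\KL^\kappa_G(M))^\mu,
\]
natural in $M\in\hat\g_\kappa\md^{G[[t]]}$.
\end{Theorem}

At rational level we deduce it from the following comparison of objects.

\begin{Theorem}\label{objects}
For every $\mu\in\Lambda$ we have $\sZ\W_\mu\cong\RInd\C_{-\mu}$ in $D^b(\sC)$.
\end{Theorem}

\subsection{Koszul complexes}
Fix a dominant $\nu\in\Lambda_H$, and let $V$ be the irreducible $H$-module of highest weight $\nu$. Put $A_k=\Fr(\bigwedge^kV)\in\sC$, and let $m_k\colon A_k\otimes A_1\to A_{k+1}$ be the exterior product. Note that $A_k=0$ for $k>\dim V$.

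A \emph{string} in an abelian $\sC$-module category consists of objects $Y_k$, for $k\ge e$, and maps $a_k\colon Y_k\to A_1\otimes Y_{k+1}$ such that each composite
\[
Y_k\to A_1\otimes A_1\otimes Y_{k+2}\to A_2\otimes Y_{k+2}
\]
is zero. Its \emph{Koszul complex} has $A_k\otimes Y_k$ in degree $k$ and differential $(m_k\otimes\id)\circ(\id\otimes a_k)$. The square of the differential is zero by associativity of the exterior product. Two observations will be used.

\smallskip\noindent
(K1) Multiplying the $a_k$ by nonzero scalars does not change the isomorphism class of the complex.

\smallskip\noindent
(K2) Let $\Phi$ be a linear exact DG functor between derived categories that sends every $Y_k$ into the heart. Then $\Phi$ sends the Koszul complex of $(Y_k,a_k)$ to that of $(\Phi Y_k,\Phi a_k)$. Indeed, an exact functor that sends all terms of a bounded complex into the heart can be computed term by term, as one sees from the stupid filtration.

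\smallskip
On the quantum side, let $\eta\in\Lambda$. A highest weight vector $v\in V$ gives injections $\C_{-\eta-k\nu}\to A_1\otimes\C_{-\eta-(k+1)\nu}$, which form a string in $\Rep(B_q)$. Let $K_q^{\ge e}(\eta)$ be its Koszul complex over the range $k\ge e$. By (Q2), $K_q^{\ge0}(\eta)$ is obtained from the exact complex $(\bigwedge^\bullet V,\wedge v)$ by applying $\Fr$ and twisting by a character. Hence
\begin{equation}\label{qexact}
K_q^{\ge0}(\eta)\cong0,\qquad K_q^{\ge1}(\eta)\cong\C_{-\eta}[-1]
\end{equation}
in the derived category. The next lemma supplies the affine counterpart.

\begin{Lemma}\label{maps}
Let $\eta$ be dominant.
\begin{enumerate}
\item The space $\Hom(\nabla_\eta,A_1\otimes\nabla_{\eta+\nu})$ is one-dimensional, and $\sZ$ does not annihilate it.
\item The space $\Hom(\nabla_\eta,A_2\otimes\nabla_{\eta+2\nu})$ is zero.
\item The space $\Hom(\V_\eta^*,A_1\otimes\V^*_{\eta+\nu})$ has dimension at most one.
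\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\zeta$ be dominant, and let $\xi\ne\zeta$ lie in the convex hull of $W\zeta$. Then $|\xi|\le|\zeta|$ and $(\eta+\rho,\zeta-\xi)>0$, so
\begin{equation}\label{norm}
|\eta+\xi+\rho|<|\eta+\zeta+\rho| .
\end{equation}

(1) Put $r=|\eta+\nu+\rho|$. There is a map $\V_\nu\to A_1$ whose kernel and cokernel do not have the weight $\nu$. By Lemma \ref{flags}(2),(3) and \eqref{norm}, we get isomorphisms
\[
A_1^*\otimes\nabla_\eta\cong\V_\nu^*\otimes\nabla_\eta\cong\nabla_{\eta+\nu}\qquad\text{in } D^b(\sO)/\sD_{<r}.
\]
By (H2), passing to this quotient does not change morphisms into $\nabla_{\eta+\nu}$. Therefore $\Hom(A_1^*\otimes\nabla_\eta,\nabla_{\eta+\nu})$ is one-dimensional, and a generator $b$ becomes invertible in the quotient. By (H2) and (H3), the functor $\RHom(\V_{-w_0(\eta+\nu)},\sZ-)$ kills $\sD_{<r}$ and does not kill $\nabla_{\eta+\nu}$. So $\sZ(b)\ne0$. Since $\sZ$ is linear, (1) follows by adjunction.

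(2) The set $\Pi(A_2)$ lies in the convex hull of $W(2\nu)$ and does not contain the vertex $2\nu$. By Lemma \ref{flags}(3) and \eqref{norm}, $A_2^*\otimes\nabla_\eta$ lies in $\sD_{<|\eta+2\nu+\rho|}$. Now use (H2) and adjunction.

(3) By \eqref{dom}, the space is $\Hom_{B_q}(A_1^*\otimes\V_\eta^*,\C_{-\eta-\nu})$. The weight $-\eta-\nu$ has multiplicity one in $A_1^*\otimes\V_\eta^*$.
\end{proof}

Let $e\in\{0,1\}$, and suppose that $\eta+e\nu$ is dominant. By parts (1) and (2), the modules $\nabla_{\eta+k\nu}$ for $k\ge e$, with any choice of nonzero maps, form a string in $\sO$. Let $K^{\ge e}(\eta)$ be its Koszul complex. By (K1), it does not depend on the choice up to isomorphism.

\begin{Proposition}\label{match}
If $\eta+e\nu$ is dominant, then $\sZ K^{\ge e}(\eta)\cong\RInd K_q^{\ge e}(\eta)$.
\end{Proposition}

\begin{proof}
By \eqref{dom} and (K2), both sides are Koszul complexes of strings with objects $\V^*_{\eta+k\nu}$. The maps of the first string are nonzero by Lemma \ref{maps}(1). Those of the second are nonzero because induction is left exact. By Lemma \ref{maps}(3) they are proportional, and (K1) applies.
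\end{proof}

\subsection{Proof of Theorem \ref{objects}}
Given $\mu$, choose the dominant weight $\nu\in\Lambda_H$ so that $\mu+\nu$ is dominant. Next choose a dominant $\gamma\in p\check\Lambda$ so large that $\eta=\mu+\phi(\gamma)$ has the following property: $\eta+k\nu+\xi$ is dominant for all $0\le k\le\dim V$ and all $\xi\in\Pi(A_k^*)\cap\Lambda$. This is possible because $\kappa+h^\vee>0$.

We claim that $K=K^{\ge0}(\eta)$ is exact. By Lemma \ref{flags}(3), its terms are built from modules $\nabla_\lambda$ with $\lambda$ dominant. So $\RHom(\Delta_\lambda,K)=0$ when $\lambda$ is not dominant. For dominant $\lambda$, only the piece $w=1$ survives in (H3), and
\[
\RHom(\Delta_\lambda,K)\cong\RHom(\V_{-w_0\lambda},\sZ K).
\]
This is zero, since $\sZ K=0$ by Proposition \ref{match} and \eqref{qexact}. The $\Delta_\lambda$ generate $D^b(\sO)$, so the claim follows. Equivalently, $K^{\ge1}(\eta)\cong\nabla_\eta[-1]$.

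For $k\ge1$ we have $\nabla_{\mu+k\nu}\cong\W_{\mu+k\nu}$, so $J_\gamma\nabla_{\mu+k\nu}\cong\nabla_{\eta+k\nu}$ by \eqref{shift}. Being an equivalence, $J_\gamma$ sends nonzero maps to nonzero maps. By (K2), the claim, and \eqref{shift} again,
\[
J_\gamma K^{\ge1}(\mu)\cong K^{\ge1}(\eta)\cong\nabla_\eta[-1]\cong J_\gamma\W_\mu[-1].
\]
Hence $\W_\mu\cong K^{\ge1}(\mu)[1]$. Applying $\sZ$ and using Proposition \ref{match} and \eqref{qexact}, we conclude that
\[
\sZ\W_\mu\cong\RInd K_q^{\ge1}(\mu)[1]\cong\RInd\C_{-\mu}.\qed
\]

\subsection{Proof of Theorem \ref{main} at rational level}
Both sides are continuous in $M$, so it suffices to compare them on the compact objects $M=\D A$ with $A\in D^b(\sC)$. By \eqref{defW} and Theorem \ref{objects}, there are isomorphisms natural in $A$:
\begin{align*}
H_\mu(\D A)&\cong\RHom(A,\sZ\W_\mu)\cong\RHom(A,\RInd\C_{-\mu})\\
&\cong\RHom_{B_q}(A,\C_{-\mu})\cong\RHom_{B_q}(\C_\mu,A^*).
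\end{align*}
The last term is $\textup{C}^\bullet(U_q(\n),\KL_G^\kappa(M))^\mu$. \qed

\section{The irrational level}\label{irr}
Suppose that $\kappa\notin\Q$. Then $q$ is not a root of unity and the categories are semisimple. By \eqref{dual}, $\KL^\kappa_G$ sends $\V^\kappa_\lambda$ to the simple module $\mathcal V_\lambda$ of highest weight $\lambda$. Thus it suffices to compare the cohomology of the two sides of Theorem \ref{main} on each $\V^\kappa_\lambda$.

The left side of the equation in Lemma \ref{casimir} is rational, so only energy $0$ contributes to $H_\mu(\V^\kappa_\lambda)$. In that energy the complex is $\textup{C}^\bullet(\n,V_\lambda)^\mu$. By Kostant's theorem it is $\C[-\ell(w)]$ if $\mu=w\cdot\lambda$ for some $w\in W$, and zero otherwise. The quantum BGG resolution \cite{HK} gives the same answer for $\textup{C}^\bullet(U_q(\n),\mathcal V_\lambda)^\mu$. This completes the proof of Theorem \ref{main}. \qed

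\end{document}
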